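\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vac}{\mathbf 1}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of Integrability for\\[2pt]
$C_2$-Cofinite Vertex Operator Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $V$ be a $C_2$-cofinite vertex operator algebra of CFT-type and $\g$ a
simple Lie subalgebra of $V_1$. We give a short proof of the theorem of Dong
and Mason that $V$ is an integrable $\hat\g$-module and that $\g$ generates
$L(k,0)$ with $k$ a positive integer. No spanning set is used. Instead we
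observe that a suitably minimal nonzero correlation function is divisible by
the Vandermonde polynomial, and compare degrees.
MSC: 17B69
\end{abstract}

\section{Introduction}

The states of weight one in a vertex operator algebra make it a module for an
affine Lie algebra, and many structural results depend on knowing that this
module is integrable. Dong and Mason \cite{DM} showed that integrability is
forced by Zhu's $C_2$-condition \cite{Z}. The purpose of this paper is to
derive their theorem directly from the operator product expansion.

Throughout, $V=(V,Y,\vac,\omega)$ is a vertex operator algebra of
\emph{CFT-type}: $V=\bigoplus_{n\ge0}V_n$ with $V_0=\C\vac$ and
$\dim V_n<\infty$. We write $Y(a,z)=\sum_{r\in\Z}a_rz^{-r-1}$. One calls $V$
\emph{$C_2$-cofinite} when the span $C_2(V)$ of all states $a_{-2}b$ has
finite codimension. The space $V_1$ is a Lie algebra under $[u,v]=u_0v$, with a
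symmetric invariant form given by $u_1v=\langle u,v\rangle\vac$. Let
$\g\subseteq V_1$ be a simple Lie subalgebra and $U$ the vertex subalgebra that
it generates. We shall prove (Theorem \ref{main}):
\begin{equation}\label{statement}
\parbox{0.82\textwidth}{\emph{If $V$ is $C_2$-cofinite, then $\hat\g$ acts
integrably on $V$ at a positive integral level $k$, the form
$\langle\ ,\ \rangle$ is nondegenerate on $\g$, and $U\cong L(k,0)$.}}
\end{equation}
This is \cite[Theorem 3.1]{DM}. It is stated there for simple, self-dual $V$;
we shall need neither assumption.

The proof in \cite{DM} has two parts. First, the $\g$-weights of $V_n$ are
shown to be $O(\sqrt n)$. Second, powers of a root operator raise the
$\g$-weight linearly, so they must eventually give zero. We keep the second
part, which is short. The difficulty is in the first, which rests on a theorem
of Gaberdiel and Neitzke \cite{GN}: $V$ is spanned by monomials, with no
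repeated index, in the modes of representatives of $V/C_2(V)$. Their proof
filters monomials by the total weight of the states involved, notes that
commutators and elements of $C_2(V)$ lower this total, and removes repeats by a
double induction. Li \cite[Theorem 4.7]{L} and Rosellen \cite[\S4.4]{R} gave
proofs that pass through an associated graded algebra. The shortest argument of
this kind known to us, and the closest to ours, is that of Han and Shen
\cite[Proposition 5.1]{HS}, which also covers twisted modules. In our setting
it uses the filtration by $\sum(\wt a^i+1)$, takes the finiteness of
$\dim V/C_3(V)$ from \cite{L}, reorders modes, and removes repeats by a second
extremal argument. For the special case $V=L(k,0)$ there is also a proof of
integrability by means of $W$-algebras \cite[Remark 6.21]{A}.

We replace the spanning theorem by Lemma \ref{key}, whose proof makes one
minimal choice and uses one identity. Among the nonzero correlation functions
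attached to a functional on $V_n$, take one whose inserted states
$a^1,\dots,a^s$ minimize $\sum(2\wt a^i+1)$. This sum drops when $a_{-2}b$ is
split into $a$ and $b$. It also drops when $a$ and $b$ are merged into $a_rb$
with $r\ge-1$. So no $a^i$ lies in $C_2(V)$, and the function vanishes on every
diagonal. Its degree is at most $n$, whence $s(s-1)/2\le n$. There is no
rewriting of monomials, no associated graded algebra and no appeal to $C_3(V)$.
The use of total weight comes from \cite{GN}, and a shifted weight appears in
\cite{HS}; shifting by one half is what allows us to work with $C_2(V)$ itself.
The idea of describing dual spaces by polynomials that vanish on diagonals goes
back to the work of Feigin and Stoyanovsky on principal subspaces \cite{FS}.

Section 2 recalls the textbook facts that we use, none of which involves
$C_2$-cofiniteness. Section 3 contains the whole proof of (\ref{statement}). In
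Section 4 we note that the spanning theorem can itself be read off from Lemma
\ref{key}.

\section{Background}

For homogeneous $a,b\in V$, the state $a_rb$ has weight $\wt a+\wt b-r-1$. Fix
a linear functional $\phi$ on $V_n$ and extend it by zero to the other
homogeneous subspaces. Given homogeneous states $a^1,\dots,a^s$ with $s\ge1$,
consider
\begin{equation}\label{series}
\phi\bigl(Y(a^1,z_1)\cdots Y(a^s,z_s)\vac\bigr),
\end{equation}
and let $D=\prod_{i<j}(z_i-z_j)$ be the Vandermonde polynomial. The standard
duality properties of vertex operators (\cite[\S3.5]{FHL}, \cite[\S4.5]{FB})
are as follows.

\medskip\noindent
\emph{Rationality and commutativity.} The series (\ref{series}) is the
expansion in $|z_1|>\cdots>|z_s|$ of a rational function
$F(a^1,\dots,a^s)\in\C[z_1,\dots,z_s][D^{-1}]$, the \emph{correlation
function}. It is homogeneous of degree $n-\sum\wt a^i$, and it is unchanged
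when the pairs $(a^i,z_i)$ are permuted.

\medskip\noindent
\emph{Operator product expansion.} If the last two states $a,b$ are inserted
at $z,w$, then the Laurent expansion of $F$ about $z=w$ is
\begin{equation}\label{ope}
F(\dots,a,b)=\sum_{r\in\Z}F(\dots,a_rb)\,(z-w)^{-r-1},
\end{equation}
where $a_rb$ is inserted at $w$.

\medskip
We recall why these hold. By locality, the product of (\ref{series}) with a
high power $D^q$ does not depend on the order of the operators. Any one of them
can thus be placed next to $\vac$, so no negative powers occur. Counting
weights shows that the product is homogeneous, hence a polynomial. For
(\ref{ope}), start from
\[
Y(a,z)Y(b,w)\vac=e^{wL(-1)}Y(a,z-w)b=\sum_r(z-w)^{-r-1}Y(a_rb,w)\vac .
\]
After multiplication by $(z-w)^q$, this is an identity of power series in $z-w$
and $w$. Apply the remaining operators and $\phi$, and compare powers of $z-w$.

\medskip
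Next let $\g$ be a finite-dimensional simple Lie algebra with Cartan subalgebra
$\h$, root vectors $x_\alpha$ and highest root $\theta$. Scale the invariant
form so that $(\theta,\theta)=2$. The affine algebra
$\hat\g=\g\otimes\C[t,t^{-1}]\oplus\C K$ has central element $K$ and brackets
\[
[u(m),v(n)]=[u,v](m+n)+m\delta_{m+n,0}(u,v)K,\qquad u(m)=u\otimes t^m .
\]
A module on which $K$ acts as a scalar $k$ has \emph{level} $k$. It is
\emph{integrable} if $\h$ acts semisimply and every $x_\alpha(m)$ acts locally
nilpotently. We denote by $L(k,0)$ the irreducible highest weight module of
level $k$ whose highest weight vector is killed by $\g\otimes\C[t]$. The only
result that we take from Kac--Moody theory is \cite[Corollary 10.4]{K}:
\begin{equation}\label{kac}
\mbox{\emph{An integrable highest weight $\hat\g$-module is irreducible.}}
\end{equation}
(The degree derivation adjoined in \cite{K} acts on our modules as $-L(0)$.)
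As in \cite{DM}, a vertex operator subalgebra is allowed its own Virasoro
element.

\section{The main Theorem}

Let $\g\subseteq V_1$ be a simple Lie subalgebra. All invariant forms on $\g$
are multiples of $(\ ,\ )$, so
\begin{equation}\label{level}
\langle u,v\rangle=k(u,v),\qquad u,v\in\g,
\end{equation}
for some $k\in\C$, which at this stage may be zero. The commutator formula
$[u_m,v_n]=(u_0v)_{m+n}+m\delta_{m+n,0}\langle u,v\rangle$ shows that
$u(m)\mapsto u_m$ makes $V$ a $\hat\g$-module of level $k$.

\begin{thm}[Dong--Mason]\label{main}
Suppose that $V$ is $C_2$-cofinite and of CFT-type. With $\g$ and $k$ as above,
and $U$ the vertex subalgebra generated by $\g$:
\begin{itemize}
\item[(a)] $\langle\ ,\ \rangle$ is nondegenerate on $\g$;
\item[(b)] $U\cong L(k,0)$;
\item[(c)] $k\in\{1,2,3,\dots\}$;
\item[(d)] the action of $\hat\g$ on $V$ is integrable.
\end{itemize}
\end{thm}

Define the \emph{cost} of a tuple $(a^1,\dots,a^s)$ of nonzero homogeneous
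states to be the positive integer $\sum_i(2\wt a^i+1)$. By the formula for the
weight of $a_rb$,
\begin{equation}\label{cost}
\operatorname{cost}(\dots,a,b)=\operatorname{cost}(\dots,a_rb)+2r+3
\qquad\mbox{whenever }a_rb\ne0 .
\end{equation}
Given a nonzero functional $\phi$ on $V_n$, call a tuple \emph{minimal} if it
has least cost among the tuples with $F\ne0$. Minimal tuples exist, because
$F(a)=\phi(a)$ for $a\in V_n$. The following Lemma does not require
$C_2$-cofiniteness.

\begin{lem}\label{key}
If $(a^1,\dots,a^s)$ is minimal, then no $a^i$ lies in $C_2(V)$, and
$F(a^1,\dots,a^s)$ is a polynomial divisible by $D$. In particular,
$s\le1+\sqrt{2n}$.
\end{lem}

\begin{proof}
Any permutation of a minimal tuple is minimal, so it is enough to examine the
last entry and the last diagonal.

Suppose that $a^s\in C_2(V)$. Then $a^s$ is a sum of nonzero states $a_{-2}b$
of its own weight, with $a,b$ homogeneous. By (\ref{cost}) with $r=-2$, each
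tuple $(a^1,\dots,a^{s-1},a,b)$ costs less than ours, so its correlation
function is zero. By (\ref{ope}), so is the Laurent coefficient
$F(a^1,\dots,a^{s-1},a_{-2}b)$. Summing gives $F(a^1,\dots,a^s)=0$, a
contradiction.

Now let $s\ge2$. For $r\ge-1$, (\ref{cost}) and minimality give
$F(a^1,\dots,a^{s-2},a^{s-1}_ra^s)=0$. So (\ref{ope}) contains only positive
powers of $z_{s-1}-z_s$. Thus $F(a^1,\dots,a^s)$ has a zero along every
diagonal $z_i=z_j$. It has no poles elsewhere, so it is a polynomial divisible
by $D$. For $s=1$ this is trivially true. Comparing degrees gives
$s(s-1)/2\le n$, and hence $(s-1)^2\le2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $C_2(V)$ is graded and has finite codimension, it contains $V_n$ for all
$n$ greater than some $N\ge0$. Fix a root $\alpha$, and an
$\mathfrak{sl}_2$-triple $e,h,f$ in $\g$ with $e=x_\alpha$ and $h\in\h$. Each
$V_n$ is a finite-dimensional $\g$-module, so $\h$ acts semisimply and $h_0$
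has integer eigenvalues. Let $M\ge0$ be its largest eigenvalue on
$V_0\oplus\cdots\oplus V_N$. We claim that
\begin{equation}\label{bound}
\mu\le M(1+\sqrt{2n})\qquad\mbox{for every eigenvalue $\mu$ of $h_0$ on $V_n$.}
\end{equation}
Choose a nonzero functional $\phi$ on $V_n$ with $\phi\circ h_0=\mu\phi$, and a
minimal tuple $(a^1,\dots,a^s)$ for $\phi$. By multilinearity we may take each
$a^i$ to be an eigenvector of $h_0$, with eigenvalue $\mu_i$ say. By Lemma
\ref{key}, $\wt a^i\le N$, so $\mu_i\le M$. Since $[h_0,Y(a,z)]=Y(h_0a,z)$ and
$h_0\vac=0$, we have $\mu F=(\mu_1+\cdots+\mu_s)F$. Therefore $\mu\le Ms$, and
the bound on $s$ in Lemma \ref{key} gives (\ref{bound}).

Let $v\in V_n$ satisfy $h_0v=\mu v$, and let $m\in\Z$. If $(e_m)^lv\ne0$, then
this state has weight $n-lm$ and $h_0$-eigenvalue $\mu+2l$, so that
\[
\mu+2l\le M\bigl(1+\sqrt{2(n+l|m|)}\,\bigr).
\]
This fails for large $l$. Hence $e_m$ is locally nilpotent for every $\alpha$
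and $m$, which proves (d).

The rest is standard. Take $\alpha=\theta$. Then $(e,f)=1$ and
$[f_1,e_{-1}]=k-h_0$, so
\[
f_1(e_{-1})^l\vac=l(k-l+1)(e_{-1})^{l-1}\vac .
\]
By (d) there is a least $l$ with $(e_{-1})^l\vac=0$, and $l\ge2$ because
$e_{-1}\vac=e\ne0$. For this $l$ the last display gives $k=l-1\ge1$. This is
(c), and (a) follows by (\ref{level}).

Finally, $U$ is the $\hat\g$-submodule of $V$ generated by $\vac$, and
$\g\otimes\C[t]$ kills $\vac$. So $U$ is a highest weight module. It is
integrable by (d), and is therefore isomorphic to $L(k,0)$ by (\ref{kac}). The
isomorphism that matches the vacuum vectors intertwines the vertex operators of
the generating subspace $\g$, so it is an isomorphism of vertex algebras. It
matches the Sugawara Virasoro elements as well. This proves (b).
\end{proof}

\section{A consequence of the proof}

The applications of Theorem \ref{main} in \cite{DM} need no change. We add only
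that the spanning theorem, which was the starting point there, now comes as a
by-product. Let $X$ be a set of homogeneous states of positive weight such that
$X\cup\{\vac\}$ spans $V$ modulo $C_2(V)$.

\begin{coro}[Gaberdiel--Neitzke]
For $n\ge1$, the space $V_n$ is spanned by the states
$x^1_{-n_1}\cdots x^s_{-n_s}\vac$ of weight $n$ with $x^i\in X$ and
$n_1>\cdots>n_s\ge1$.
\end{coro}

\begin{proof}
We show that no nonzero functional $\phi$ on $V_n$ kills all these states. By
multilinearity and Lemma \ref{key}, $\phi$ has a minimal tuple
$(x^1,\dots,x^s)$ with entries in $X\cup\{\vac\}$. If $x^i=\vac$, then $F$ is
independent of $z_i$. As $D$ divides $F$, this forces $s=1$ and then $n=0$. So
all entries lie in $X$.

Following the sum-of-squares device used in \cite{HS}, choose a monomial
$z_1^{m_1}\cdots z_s^{m_s}$ of $F$ with $\sum m_i^2$ maximal. For $i\ne j$, it
must cancel against another monomial when we set $z_i=z_j$. If $m_i=m_j$, that
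other monomial would have a larger sum of squares. So the $m_i$ are distinct,
and after permuting the tuple we may assume $m_1>\cdots>m_s$. The nonzero
coefficient of our monomial is $\phi(x^1_{-m_1-1}\cdots x^s_{-m_s-1}\vac)$.
\end{proof}

\end{document}
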